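\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}}

\title{Typical random fractals via shrinking targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser proved that a Baire typical attractor of a random iterated function system has the least possible Hausdorff and lower box dimensions and the greatest possible packing and upper box dimensions, with companion statements for Hausdorff and packing measures in general gauges. We give a short, self-contained proof of the whole theorem, for bi-Lipschitz contractions of any compact metric space and with no separation condition. It rests on one observation: the orbit of a typical sequence under the shift hits any prescribed sequence of targets infinitely often, however quickly the targets shrink.
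\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Fraser \cite{fraser} on the size of typical random fractals. These sets are built from a finite list of iterated function systems by selecting one system at each level of the construction. If the selections are independent and identically distributed then, for similarities with suitable separation, the dimension almost surely takes a single averaged value \cite{BHS}. Fraser showed that, in the sense of Baire category, the dimensions are instead extremal. The corresponding question for Assouad dimension was later treated by Fraser, Miao and Troscheit \cite{FMT}.

The only earlier proof we know is Fraser's. It runs three separate category arguments, for Hausdorff measure, packing measure and lower box dimension. Each expresses the desired set of sequences as a countable intersection and checks openness and density, using lemmas that compare the size of an attractor with the size of its pieces. We argue in the opposite order. We first fix, for each $k$, one cover or packing so good that it survives any $k$ steps of the construction. A single lemma, which involves neither measure nor dimension, then places a copy of it in every level $k$ piece of a typical attractor, for infinitely many $k$. The conclusions can be read off from these copies.

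\subsection{The random model}

Fix a non-empty compact metric space $(K,d)$ and write $|U|$ for the diameter of $U\subseteq K$. A \emph{random iterated function system} consists of finitely many finite non-empty families $\mathbb I_1,\dots,\mathbb I_N$ of bi-Lipschitz contractions of $K$. Thus there are constants $M\in\mathbb N$ and $0<a\leq c<1$ such that each family has at most $M$ members and each member $S$ satisfies
\[
a\,d(x,y)\leq d(S(x),S(y))\leq c\,d(x,y)\qquad (x,y\in K).
\]
Let $\Omega=\{1,\dots,N\}^{\mathbb N}$ and let $\sigma$ be the left shift on $\Omega$. For $\omega\in\Omega$ put
\[
\Phi_k(\omega)=\{S_1\circ\dots\circ S_k : S_j\in\mathbb I_{\omega_j}\},\qquad
K_k(\omega)=\bigcup_{\phi\in\Phi_k(\omega)}\phi(K).
\]
The compact sets $K_k(\omega)$ decrease to a non-empty compact set $F_\omega$, the \emph{attractor} corresponding to $\omega$.

\subsection{Dimension and measure}

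A \emph{gauge} is a continuous non-decreasing function $G:(0,\infty)\to(0,\infty)$ with $G(t)\to0$ as $t\to0$; we set $G(0)=0$. It is \emph{doubling} if $\inf_{t>0}G(\lambda t)/G(t)>0$ for every $\lambda\in(0,1)$.

Let $F\subseteq K$. A \emph{$\delta$-cover} of $F$ is a countable cover by sets $U_i$ with $|U_i|\leq\delta$. A \emph{$\delta$-packing} of $F$ is a countable family of disjoint closed balls $B(x_i,r_i)$ with $x_i\in F$ and $0<r_i\leq\delta$. Taking the infimum over $\delta$-covers and the supremum over $\delta$-packings, let
\[
\mathcal H^G_\delta(F)=\inf\sum_i G(|U_i|),\qquad
\mathcal P^G_{0,\delta}(F)=\sup\sum_i G(2r_i).
\]
Their limits as $\delta\to0$ are the Hausdorff measure $\mathcal H^G(F)$ and the packing pre-measure $\mathcal P^G_0(F)$. The packing measure is
\[
\mathcal P^G(F)=\inf\Big\{\sum_n\mathcal P_0^G(A_n): F\subseteq\bigcup_{n\in\mathbb N} A_n\Big\},
\]
so $\mathcal P^G\leq\mathcal P^G_0\leq\mathcal P^G_{0,1}$. When $G(t)=t^s$ we write $s$ in place of $G$. With $\sup\emptyset=0$,
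\[
\dimH F=\sup\{s>0:\mathcal H^s(F)=\infty\},\qquad
\dimP F=\sup\{s>0:\mathcal P^s(F)=\infty\}.
\]
If $N_\delta(F)$ is the least size of a $\delta$-cover, then $\lbox F$ and $\ubox F$ are the lower and upper limits of $\log N_\delta(F)/\log(1/\delta)$ as $\delta\to0$. Restricting to open covers changes neither $\mathcal H^G$ nor the box dimensions, since each set can be replaced by a small open neighbourhood.

We need the standard inequality
\begin{equation}\label{PB}
\dimP F\leq\ubox F.
\end{equation}
It holds because a packing of $F$ has at most $N_{2^{-j}}(F)$ balls with radius in $(2^{-j},2^{1-j}]$, which gives $\mathcal P^s_{0,1}(F)\leq\sum_{j\geq1}N_{2^{-j}}(F)\,2^{(2-j)s}<\infty$ for $s>\ubox F$. The covers $\{\phi(K):\phi\in\Phi_k(\omega)\}$ show that all four dimensions of $F_\omega$ are at most $\log M/\log(1/c)$.

\begin{rem}\label{convention}
In \cite{fraser} the weight of a packing ball $U=B(x,r)$ is written $G(|U|)$. We read this as $G(2r)$, as is usual in metric spaces \cite{cutler, edgar}, and as is implicit in \cite[Section 3.3]{fraser}, where balls are re-centred without changing $|U|$. If small balls have diameter comparable to their radius, as in Euclidean space or a connected space with more than one point, then using true diameters changes $\mathcal P^G$ by a bounded factor for doubling $G$, and the theorem below is unaffected. For arbitrary $K$ the theorem would be false with true diameters; see Section \ref{example}.
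\end{rem}

\subsection{The topological approach}

We give $\Omega$ the product topology, in which it is compact and metrisable. A property is \emph{typical} if it holds on a countable intersection of dense open subsets of $\Omega$. The conjunction of countably many typical properties is typical. We also use Baire's theorem in the following form: if a non-empty compact metric space is a countable union of closed sets, then one of them has non-empty interior. See \cite{oxtoby}.

\section{Results}

We prove the following, which is \cite[Theorem 2.1]{fraser}.

\begin{thm}[Fraser]\label{main}
For every random iterated function system and every gauge $G$, the following hold.
\begin{itemize}
\item[(1)] If $\inf_{u\in\Omega}\mathcal H^G(F_u)=0$, then typically $\mathcal H^G(F_\omega)=0$.
\item[(2)] If $G$ is doubling and $\sup_{u\in\Omega}\mathcal P^G(F_u)=\infty$, then typically $\mathcal P^G(F_\omega)=\infty$.
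\item[(3)] Typically $\dimH F_\omega=\inf_{u\in\Omega}\dimH F_u$.
\item[(4)] Typically $\dimP F_\omega=\ubox F_\omega=\sup_{u\in\Omega}\dimP F_u=\sup_{u\in\Omega}\ubox F_u$.
\item[(5)] Typically $\lbox F_\omega=\inf_{u\in\Omega}\lbox F_u$.
\end{itemize}
\end{thm}

Section \ref{prelim} contains the one lemma we need. Parts (1) and (3) are proved in Section \ref{hausdorff}, parts (2) and (4) in Section \ref{packing}, and part (5) in Section \ref{lowerbox}.

\section{Proofs}

\subsection{Preliminary observations}\label{prelim}

By definition, $K_{k+n}(\omega)=\bigcup_{\phi\in\Phi_k(\omega)}\phi(K_n(\sigma^k\omega))$. Decreasing intersections of compact sets commute with continuous maps and with finite unions, so intersecting over $n$ gives
\begin{equation}\label{pieces}
F_\omega=\bigcup_{\phi\in\Phi_k(\omega)}\phi(F_{\sigma^k\omega}).
\end{equation}
We call the sets on the right the \emph{level $k$ pieces} of $F_\omega$. There are at most $M^k$ of them, each of diameter at most $c^k|K|$. Call two sets \emph{$\varepsilon$-close} if every point of either is at distance less than $\varepsilon$ from some point of the other.

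\begin{lma}[shrinking targets]\label{targets}
For each $k\in\mathbb N$ let $u^k\in\Omega$ and $\varepsilon_k>0$ be given. For a typical $\omega$ there are infinitely many $k$ such that $F_{\sigma^k\omega}$ and $F_{u^k}$ are $\varepsilon_k$-close.
\end{lma}

\begin{proof}
Choose $n_k$ with $c^{n_k}|K|<\varepsilon_k$, and let $T_k$ be the set of $\omega$ such that $\sigma^k\omega$ and $u^k$ agree in their first $n_k$ places. If $\omega\in T_k$ then, by \eqref{pieces}, the sets $\phi(K)$ with $\phi\in\Phi_{n_k}(u^k)$ cover both $F_{\sigma^k\omega}$ and $F_{u^k}$, and each of them meets both. So these two attractors are $\varepsilon_k$-close. The set $T_k$ is open and imposes no condition on $\omega_1,\dots,\omega_k$. Hence $\bigcup_{k\geq m}T_k$ is open and dense for every $m$, and a typical $\omega$ lies in all these unions.
\end{proof}

We call an integer $k$ as in the lemma a \emph{hit} for $\omega$. In each proof below we choose the targets $(u^k,\varepsilon_k)$ and show that the conclusion holds whenever $\omega$ has infinitely many hits.

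\subsection{Proof of Theorem \ref{main} (1) and (3)}\label{hausdorff}

Suppose $\inf_u\mathcal H^G(F_u)=0$. For each $k$ choose $u^k$ and a countable open cover $\mathcal U_k$ of $F_{u^k}$ with
\[
M^k\sum_{U\in\mathcal U_k}G(|U|)<1/k.
\]
By compactness, $\mathcal U_k$ covers the $\varepsilon_k$-neighbourhood of $F_{u^k}$ for some $\varepsilon_k>0$.

If $k$ is a hit for $\omega$, then $\mathcal U_k$ covers $F_{\sigma^k\omega}$. By \eqref{pieces}, the sets $\phi(U)$ with $\phi\in\Phi_k(\omega)$ and $U\in\mathcal U_k$ cover $F_\omega$. They have diameter at most $c^k|K|$, and $\sum_{\phi,U} G(|\phi(U)|)<1/k$. Letting $k\to\infty$ along the hits gives $\mathcal H^G(F_\omega)=0$, which proves (1).

For (3), let $h=\inf_u\dimH F_u$. For each $n$ some $F_u$ is $\mathcal H^{h+1/n}$-null. By (1), a typical $F_\omega$ is $\mathcal H^{h+1/n}$-null for all $n$, and so $\dimH F_\omega=h$. \hfill\qed

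\subsection{Proof of Theorem \ref{main} (2) and (4)}\label{packing}

Let $G$ be doubling. We prove the conclusion of (2) assuming only that
\begin{equation}\label{weak}
\sup_{u\in\Omega}\mathcal P^G_{0,1}(F_u)=\infty.
\end{equation}
For each $k$, doubling and \eqref{weak} provide $u^k$ and a finite $1$-packing $\{B(x_i,r_i)\}$ of $F_{u^k}$, depending on $k$, with
\begin{equation}\label{heavy}
\sum_i G(a^kr_i)>k.
\end{equation}
The balls are closed and disjoint, so $d(x_i,x_j)>\max\{r_i,r_j\}$ for $i\neq j$. Choose $\varepsilon_k>0$ so that these finitely many strict inequalities persist when each centre moves by less than $\varepsilon_k$.

Let $\omega$ have infinitely many hits, and take any countable cover of $F_\omega$. By Baire's theorem, some member $A$ of the cover satisfies $\overline A\supseteq F_\omega\cap B(x,\rho)$ for some $x\in F_\omega$ and $\rho>0$. Let $k$ be a hit with $c^k|K|<\rho$. A level $k$ piece $\phi(F_{\sigma^k\omega})$ containing $x$ then lies in $\overline A$. Pick $y_i\in F_{\sigma^k\omega}$ with $d(x_i,y_i)<\varepsilon_k$. The points $z_i=\phi(y_i)\in\overline A$ satisfy
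\[
d(z_i,z_j)>a^k\max\{r_i,r_j\}\qquad(i\neq j).
\]
These inequalities are again strict, so after moving the $z_i$ slightly we may assume that they lie in $A$. The balls $B(z_i,a^kr_i/2)$ now form an $a^k$-packing of $A$, and \eqref{heavy} gives $\mathcal P^G_{0,a^k}(A)>k$. Letting $k\to\infty$ along the hits yields $\mathcal P^G_0(A)=\infty$. As the cover was arbitrary, $\mathcal P^G(F_\omega)=\infty$. This proves (2).

For (4), let $p=\sup_u\ubox F_u$. If $0<s<p$, choose $u$ with $\ubox F_u>s$. A maximal packing of $F_u$ by balls of radius $r$ has at least $N_{4r}(F_u)$ members, since the concentric balls of radius $2r$ cover $F_u$. Hence
\[
\mathcal P^s_{0,1}(F_u)\geq\sup_{0<r\leq1}N_{4r}(F_u)\,(2r)^s=\infty,
\]
which is \eqref{weak} for $G(t)=t^s$. So a typical $\omega$ has $\mathcal P^s(F_\omega)=\infty$ for all rational $s\in(0,p)$, and therefore $\dimP F_\omega\geq p$. By \eqref{PB}, all four quantities in (4) are at least $\dimP F_\omega$ and at most $p$, so they are equal. \hfill\qed

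\subsection{Proof of Theorem \ref{main} (5)}\label{lowerbox}

Let $b=\inf_u\lbox F_u$. Choose $u^k$ with $\lbox F_{u^k}<b+1/k$. As this inequality is strict, there is $\varepsilon_k\in(0,1/k)$ with $M^kN_{\varepsilon_k}(F_{u^k})\leq\varepsilon_k^{-b-1/k}$.

If $k$ is a hit for $\omega$, then the $\varepsilon_k$-neighbourhoods of the sets in an $\varepsilon_k$-cover of $F_{u^k}$ form a $3\varepsilon_k$-cover of $F_{\sigma^k\omega}$. By \eqref{pieces},
\[
N_{3\varepsilon_k}(F_\omega)\leq M^kN_{\varepsilon_k}(F_{u^k})\leq\varepsilon_k^{-b-1/k}.
\]
Letting $k\to\infty$ along the hits gives $\lbox F_\omega\leq b$. This completes the proof of Theorem \ref{main}. \hfill\qed

\section{An example}\label{example}

This section plays no part in the proof. It justifies Remark \ref{convention} by showing that, if packing balls were weighted by their true diameters, part (4) would fail even for $N=1$. Other defects of diameter-based packing measure are known \cite{cutler, joyce}. We prescribe the sizes of cylinders so that prefixing a letter is bi-Lipschitz, a device also used in \cite{BBFLX}.

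Let $K=\{0,1,2\}^{\mathbb N}$. For a finite word $w$ of length $\ell(w)$, let $m$ be the position of its last $0$ (with $m=0$ if there is none), let $t=\ell(w)-m$, and let $n$ be the least of $1,2,4,\dots$ exceeding $t$. Put
\[
L(w)=m+\min\{t,T\},\qquad\text{where } T=\max\{n/2,\ n-m/2\}.
\]
Then $L(w)\leq\ell(w)$, and each letter $j$ has the following two properties.
\begin{itemize}
\item[(i)] \emph{Either $L(wj)=L(w)$ or $L(wj)>\ell(w)$.} If $j=0$ or $t+1=n$, then $L(wj)=\ell(w)+1$. Otherwise appending $j$ fixes $m$ and $T$ and increases $t$ by $1$; the two alternatives correspond to $t\geq T$ and $t<T$.
\item[(ii)] $1/2\leq L(jw)-L(w)\leq1$. If $jw$ contains no $0$, then $L=\ell$ on both words. Otherwise prefixing $j$ fixes $t$, increases $m$ by $1$, and decreases $T$ by an amount in $[0,1/2]$.
\end{itemize}
For $x\neq y$ let $d(x,y)=3^{-L(x\wedge y)}$, where $x\wedge y$ is the longest common prefix. By (i), $L$ does not decrease when a word is extended, so $d$ is an ultrametric. By (ii), $L\geq\ell/2$, so $K$ is compact. Also by (ii), the three maps $x\mapsto jx$ are bi-Lipschitz contractions. Their attractor is $K$.

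The ball $B(x,r)$ is the cylinder of the shortest prefix $v$ of $x$ with $3^{-L(v)}\leq r$. By (i) and minimality, $L(v)>\ell(v)-1$, so its diameter is less than $3\cdot3^{-\ell(v)}$. Disjoint cylinders satisfy $\sum3^{-\ell(v)}\leq1$. Thus the diameters in any packing sum to at most $3$, and the diameter-based packing dimension of $K$ is at most $1$.

On the other hand, let $n\geq2$ be a power of $2$. There are $6^{n-1}$ words with $m=n$ and $t=n-1$, and each has $L=3n/2$. Points in the cylinders of distinct such words are at least $3^{-3n/2}$ apart. Hence $\ubox K\geq\log36/\log27>1$.

\section{Discussion}

We close by comparing the argument with earlier work and noting where the hypotheses enter.
\\ \\
(1) \emph{What has been removed.} The three openness proofs and three density proofs in \cite[Sections 3.2--3.4]{fraser} give way to Lemma \ref{targets}. Four of the supporting results there are not needed: the scaling inequalities for measures (Lemma 3.1), the equality of packing and upper box dimension for every attractor (Lemma 3.2), the equivalence of $\mathcal P^G_0(F_\omega)=\infty$ and $\mathcal P^G(F_\omega)=\infty$ for every attractor (Lemma 3.6), and the substitute for finite stability of lower box dimension (Lemma 3.7). Lemmas 3.2 and 3.6 serve to pass from the size of a whole attractor to the size of its pieces. That step disappears here because a hit controls all the level $k$ pieces at once.
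\\ \\
(2) \emph{What has been borrowed.} Attaching a nearly extremal sequence to an arbitrary prefix, and the stability of covers and packings under perturbation, are ideas from Fraser's proof. The proof of Lemma \ref{targets} combines the continuity of $\omega\mapsto F_\omega$, stated in \cite[Lemma 3.3]{fraser}, with the classical argument that the Liouville numbers are residual \cite[Chapter 2]{oxtoby}. The term `shrinking targets' is due to Hill and Velani \cite{HV}. Applying Baire's theorem inside a compact set to get lower bounds for packing dimension or measure is a standard method going back to Tricot \cite{tricot}; it appears as \cite[Lemma 3.5]{fraser}.
\\ \\
(3) \emph{The hypotheses.} The lower Lipschitz bound $a$ is used only in Section \ref{packing}. So parts (1), (3) and (5) hold for arbitrary contractions, as Fraser also observed. Doubling is used only to obtain \eqref{heavy}. The conclusion of (2) therefore holds for any gauge $G$ such that \eqref{weak} is satisfied by each of the gauges $t\mapsto G(\lambda t)$ with $0<\lambda<1$.

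\end{document}
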